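\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem,hyperref}
\newcommand{\gap}{\operatorname{Gap}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\TT}{\mathbb T}
\newcommand{\QQ}{\mathbf Q}
\newcommand{\LL}{\mathcal L}
\newcommand{\up}{\uparrow}
\newcommand{\dn}{\downarrow}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{key}{Key Lemma}
\numberwithin{equation}{section}

\begin{document}

\title[Closing of the neutral gap]{Spectral constraints and the closing of the neutral gap in the Haldane--Rezayi and Haffnian systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the parent Hamiltonians of the Haldane--Rezayi and Haffnian quantum Hall states are gapless. For $N$ particles at maximal filling on the square torus, the neutral gap is at most $C(\log N)^2/N$ in the first model and $C/N$ in the second. The number of excited levels below a small energy $E$ is at least of order $NE$ for the Haffnian, and at least of order $NE/(\log N)^2$ for the Haldane--Rezayi model with odd $N$. The Haldane--Rezayi bounds follow from two spectral constraints on general fermionic pseudopotentials. No truncation, thin-torus limit or screening hypothesis is used.
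\end{abstract}

\maketitle

\section{Introduction}

Many fractional quantum Hall trial states are exact zero modes of a short-range Hamiltonian, but it is rarely known whether that Hamiltonian has a gap. Lemm, Nachtergaele, Warzel and Young \cite{LNWY} showed, under assumptions on the symmetries and the ground space, that the charge gap dominates the neutral gap. They also proposed an induction on the particle number for bounding the neutral gap from below. For the Laughlin state at filling $1/3$ on the sphere, a uniform gap has since been established by other means \cite{OAI,SK}. This note treats two classical models in which the neutral gap has long been expected to close, and proves that it does.

\begin{itemize}
\item[(A)] The \emph{Haldane--Rezayi state} \cite{HR} was proposed for the plateau at filling $5/2$. Its conformal field theory is not unitary. Read and Green \cite{RG} argued that its hollow-core Hamiltonian is critical, with quadratically dispersing neutral fermions; see also \cite{Read}. We prove that the neutral gap on the torus is $O((\log N)^2/N)$. For odd $N$ we obtain, up to the logarithms, as many low levels as a quadratic dispersion predicts.

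\item[(B)] The \emph{Haffnian state} \cite{WW,Green} comes from an irrational conformal field theory, and its torus degeneracy grows with $N$ \cite{HRBA}. Green \cite{Green} argued that its three-body Hamiltonian is critical as well. We prove that there is an excitation of energy $O(|k|^2)$ at every small momentum $k\neq0$, so the neutral gap is $O(1/N)$.
\end{itemize}

Both results concern a closed surface at maximal filling, so neither edges nor quasiholes are present. Earlier evidence for (A) includes thin-torus perturbation theory \cite{SY,WS} and matrix product state numerics \cite{CRE}. For (B), Yang and Wang \cite{Yang,WY} observed that long density waves on the Laughlin state approach the Haffnian null space. To our knowledge, neither model had been proved gapless in two dimensions.

The main point behind (A) is arithmetic. The Haldane--Rezayi model has ten ground states, each spin component has filling $1/4$, and $10/4$ is not an integer. We show that this is incompatible with a gap. Constraints of this type go back to Oshikawa and Hastings \cite{Osh,Has}, and our determinant argument adapts that of Bachmann, Bols, De Roeck and Fraas \cite{BBDF} for lattice systems. To carry it out in a Landau level, and at the scale $1/N$, we replace Lieb--Robinson bounds by a heat kernel estimate. This estimate uses the normal ordering of $H^2$ from \cite{OAI,SK}, an intertwining relation in the manner of Helffer and Sj\"ostrand \cite{HS}, and Davies' exponential weights \cite{Dav}. Its diffusive scaling parallels the correlation length bound of Gosset and Huang \cite{GH}.

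For (B) we use the density waves of Girvin, MacDonald and Platzman \cite{GMP}, as suggested by \cite{Yang,WY}. What has to be proved is a uniform lower bound on their norm and their orthogonality to all zero modes.

\subsection{Organization of the paper}
Section~\ref{sec:gen} defines pseudopotential Hamiltonians on the torus and derives the two general constraints. Section~\ref{sec:models} analyzes the zero modes of the two models and contains the main result, Theorem~\ref{thm:main}.

\section{Spectral constraints}\label{sec:gen}

\subsection{Setup}
Let $\Lambda=L(\mathbb Z+i\mathbb Z)$ with $L^2=\pi M$, so that the torus $\TT=\mathbb C/\Lambda$ carries $M$ flux quanta. We write $d$ for the distance on $\TT$ and $du$ for Lebesgue measure divided by $\pi$. The magnetic translations are
\begin{equation}\label{eq:t}
(t_uf)(z)=e^{\bar uz-|u|^2/2}f(z-u),\qquad t_ut_v=e^{\bar uv-u\bar v}\,t_vt_u .
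\end{equation}
Put $\varepsilon(\omega)=1$ for $\omega\in2\Lambda$ and $\varepsilon(\omega)=-1$ for all other $\omega\in\Lambda$. The lowest Landau level is the $M$-dimensional space of entire functions with $t_\omega f=\varepsilon(\omega)^Mf$ for $\omega\in\Lambda$, and $\|f\|^2=\int_\TT|f|^2e^{-|z|^2}dz$. It is invariant under $t_\xi$ for $\xi\in\Lambda/M$. We denote by $T(\xi)$ the corresponding translation of all particles.

The particles are spinless bosons, spinless fermions or spin-$\frac12$ fermions. The field operators act on $n$-particle states by $a_s(u)\Psi=\sqrt n\,e^{-|u|^2/2}\Psi((u,s),\,\cdot\,)$. The (anti)commutator of $a_s(u)$ and $a_s(v)^\dagger$ is the reproducing kernel $k(u,v)$, and $|k(u,v)|\le Ce^{-d(u,v)^2/2}$. For an entire $\kappa$-particle function $h$ with $\|h\|_1:=\sum_s\int|h_s(v)|e^{-|v|^2/2}dv<\infty$, set
\begin{equation}\label{eq:Q}
Q_h(u)=\sum_s\int_{\mathbb C^\kappa}\overline{(t_u^{\otimes\kappa}h)_s(v)}\;e^{-|v|^2/2}\,a_{s_\kappa}(v_\kappa)\cdots a_{s_1}(v_1)\,dv .
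\end{equation}

A \emph{channel} is a homogeneous, translation-invariant polynomial $\chi$ in $\kappa\ge2$ particles, with the appropriate exchange symmetry and a definite number of up spins. A finite list of channels $\chi_\alpha$ defines the \emph{pseudopotential Hamiltonian}
\begin{equation}\label{eq:H}
H=\sum_\alpha\int_\TT Q_\alpha(u)^\dagger Q_\alpha(u)\,du,\qquad Q_\alpha:=Q_{\chi_\alpha}.
\end{equation}
Each term is a positive multiple of the usual periodized projection onto the relative state $\chi_\alpha$. Thus $H\Psi=0$ if and only if the Taylor expansion of $\Psi$ in the relative coordinates of $\kappa_\alpha$ particles, at any fixed center of mass, is orthogonal to $\chi_\alpha$ for each $\alpha$. The Hamiltonian commutes with the translations $T(\xi)$ and with the particle numbers $N_\up$, $N_\dn$. Spinless particles are counted as up. Throughout, $c,C>0$ are constants that depend only on the list of channels and may change from line to line.

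Write $x=(\alpha,u)$ and $Q_x=Q_\alpha(u)$. Then $H=\QQ^\dagger\QQ$, where $(\QQ\varphi)_x=Q_x\varphi$ maps Fock space to the Fock-space valued $L^2$ functions of $x$. For $B\subset\TT$, let $1_B$ denote multiplication by the indicator of $u\in B$, and let $H_B=\QQ^\dagger1_B\QQ$. We have $Q_xQ_y=\epsilon_{xy}Q_yQ_x$ with a sign $\epsilon_{xy}$, and we define
\begin{equation}\label{eq:K}
K_{xy}=Q_xQ_y^\dagger-\epsilon_{xy}Q_y^\dagger Q_x,\qquad (\LL\psi)_x=H\psi_x+\int K_{xy}\psi_y\,dy .
\end{equation}
By Wick's theorem, every normal-ordered term of $K_{xy}$ contains at least one contraction $k$. The weight in \eqref{eq:Q} has Gaussian decay in $v_i-u$. For fermions, where $\|a_s(u)\|\le C$, this gives
\begin{equation}\label{eq:Kdecay}
\|Q_x\|\le C,\qquad \|K_{xy}\|\le Ce^{-c\,d(u,v)^2}\quad\text{for }x=(\alpha,u),\ y=(\beta,v).
\end{equation}
The next statement says that violations of the zero-mode conditions spread at most diffusively in imaginary time.

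\begin{key}
For fermions, $\LL\ge0$ and $\QQ H=\LL\QQ$. If $B,B'\subset\TT$ have distance $r$, then for all $\tau>0$
\begin{equation}\label{eq:key}
\|1_B\,e^{-\tau\LL}\,1_{B'}\|\le\exp\big(-c\min\{r,r^2/\tau\}\big).
\end{equation}
\end{key}

\begin{proof}
Integrating $Q_xQ_y^\dagger Q_y=Q_y^\dagger Q_yQ_x+K_{xy}Q_y$ over $y$ gives $\QQ H=\LL\QQ$. Since $K_{xy}^\dagger=K_{yx}$, the operator $\LL$ is self-adjoint. Moreover,
\[
\langle\psi,\LL\psi\rangle=\|\QQ^\dagger\psi\|^2+\iint\big(\|Q_y\psi_x\|^2-\epsilon_{xy}\langle Q_y\psi_x,Q_x\psi_y\rangle\big)\,dx\,dy\ge0
\]
by the Cauchy--Schwarz inequality.

Let $f(u)=d(u,B')$ and $0\le\lambda\le1$. The real part of $e^{\lambda f}\LL e^{-\lambda f}$ is $\LL$ plus the operator with kernel $[\cosh(\lambda f(u)-\lambda f(v))-1]K_{xy}$. By \eqref{eq:Kdecay} and the Schur test, the latter has norm at most $C_0\lambda^2$. Hence $\|e^{\lambda f}e^{-\tau\LL}e^{-\lambda f}\|\le e^{C_0\lambda^2\tau}$, and the left side of \eqref{eq:key} is at most $e^{-\lambda r+C_0\lambda^2\tau}$. Take $\lambda=\min\{1,r/(2C_0\tau)\}$.
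\end{proof}

We will use the intertwining relation in the forms
\begin{equation}\label{eq:heat}
\QQ e^{-\tau H}=e^{-\tau\LL}\QQ,\qquad 1-e^{-tH}=\int_0^t\QQ^\dagger e^{-\tau\LL}\QQ\,d\tau .
\end{equation}

\subsection{Constraints from the filling and the spin}

\begin{theorem}[Spectral constraints]\label{thm:gen}
Let $H$ be a fermionic pseudopotential Hamiltonian and $M\ge2$. Fix a sector $(N_\up,N_\dn)$. Let $P$ be the projection onto its zero modes, and suppose that $p=\tr P\ge1$.
\begin{enumerate}
\item[(I)] If $0<\gamma\le1$ and $H$ has no eigenvalue in $(0,\gamma)$ in this sector, then
\[
\operatorname{dist}\Big(\frac{pN_\up}{M},\mathbb Z\Big)\le Cp\,M^Ce^{-c\sqrt{M\gamma}} .
\]
\item[(II)] Suppose that $H$ is invariant under spin rotations and $N_\up\ne N_\dn$. Then for $0<E\le1$ the number of eigenvalues of $H$ in $[0,E]$ with $N_\up+N_\dn$ particles is at least
\[
\frac{c\,ME}{p\,(\log M)^2}.
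\]
\end{enumerate}
\end{theorem}

\begin{proof}[Proof of (I)]
We may assume that $M$ is large and $\gamma\ge1/M$, since otherwise the bound is trivial. Put $t=L/\sqrt\gamma$, so that $t\le CM$. We write $X\approx Y$ if $\|X-Y\|\le CM^Ce^{-c\sqrt{M\gamma}}$. In this notation $e^{-tH}\approx P$ on the sector. The right side of \eqref{eq:key} is $\approx0$ whenever $\tau\le t$ and $r\ge L/32$.

Let $\psi_m$, $m\in\mathbb Z/M\mathbb Z$, be the orthonormal Landau orbitals. Up to phases, $t_{L/M}$ maps $\psi_m$ to $\psi_{m+1}$. The function $|\psi_m(u)|e^{-|u|^2/2}$ has Gaussian decay away from the circle $\operatorname{Re}u=mL/M$. Consequently, deleting from $Q_\alpha(u)$ any set of orbitals at distance at least $L/64$ from $u$ changes it by an operator $\approx0$.

Let $S_j(r)\subset\TT$ be the strip $\operatorname{dist}(\operatorname{Re}u,\,jL/M+L\mathbb Z)\le r$, and let $O_j$ be the set of orbitals centered in $S_j(L/8)$. Let $\widetilde H_j\ge0$ be obtained from $H_{S_j(L/16)}$ by deleting all orbitals outside $O_j$, and put $R_j=e^{-t\widetilde H_j}$. This is an even operator on the orbitals $O_j$ that conserves $N_\up$ and $N_\dn$. Since $\widetilde H_j\approx H_{S_j(L/16)}$, it satisfies $R_jP\approx P$.

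Take $j\in\{0,1\}$ and $l=\lfloor M/2\rfloor$. Let $N_I$ count the up particles in the orbitals $I=\{j,\dots,l-1\}$. Split it as $N_I=n_j+n'+n_l$, where $n_j$ and $n_l$ count those in $I\cap O_j$ and $I\cap O_l$.

\emph{Step 1: charge fluctuations are localized at the two ends of $I$.} Let
\[
A=S_j(L/32)\cup S_l(L/32),\qquad B=S_j(L/16)\cup S_l(L/16).
\]
For $u\notin A$, the operator $Q_\alpha(u)$ is $\approx$ one that involves only orbitals in $I$, or only orbitals outside $I$. Such an operator lowers $N_I$ by a fixed integer. Since $Q_\alpha(u)P=0$, we obtain $1_{A^c}\QQ N_IP\approx0$. The Key Lemma then gives, for $\tau\le t$,
\[
(H-H_B)e^{-\tau H}N_IP=\QQ^\dagger1_{B^c}e^{-\tau\LL}\QQ N_IP\approx0 .
\]
By Duhamel's formula, $PN_IP\approx e^{-tH}N_IP\approx e^{-tH_B}N_IP\approx R_jR_lN_IP$. Even operators on disjoint sets of orbitals commute, so
\begin{equation}\label{eq:step1}
PN_IP\approx R_jn_jP+n'P+R_ln_lP .
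\end{equation}

\emph{Step 2: a dressed charge.} Define the self-adjoint operator
\[
X_j=(1-R_j)n_jR_j+R_jn_j(1-R_j),
\]
and likewise $X_l$. Put $\overline N=N_I-X_j-X_l$. Since $X_jP\approx(1-R_j)n_jP$, equation \eqref{eq:step1} says that $\overline NP\approx PN_IP$. Hence $e^{2\pi i\overline N}P\approx e^{2\pi iPN_IP}P$.

Translation invariance gives $\tr PN_I=(l-j)pN_\up/M$. Two $p\times p$ contractions $X,Y$ satisfy $|\det X-\det Y|\le p\|X-Y\|$. Taking determinants on the range of $P$, we therefore find
\begin{equation}\label{eq:det}
D_j:=\det\big(Pe^{2\pi i\overline N}P\big)=e^{2\pi i(l-j)pN_\up/M}+O\big(pM^Ce^{-c\sqrt{M\gamma}}\big).
\end{equation}

\emph{Step 3: factorization.} Since $n'$ has integer spectrum, $e^{2\pi i\overline N}=W_jW_l$, where $W_j=e^{2\pi i(n_j-X_j)}$ and $W_l=e^{2\pi i(n_l-X_l)}$. The unitary $W_j$ is even and involves only the orbitals $O_j$. So $Q_\alpha(u)W_j^\dagger P\approx0$ for $u\notin S_j(3L/16)$. Similarly, $Q_\alpha(u)W_lP\approx0$ for $u\notin S_l(3L/16)$. These two strips are at distance at least $L/10$. By \eqref{eq:heat} and \eqref{eq:key},
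\[
PW_j(1-P)W_lP\approx\int_0^t(\QQ W_j^\dagger P)^\dagger e^{-\tau\LL}\,\QQ W_lP\,d\tau\approx0 .
\]
Thus $D_j=\det(PW_jP)\det(PW_lP)$, up to an error of the same form as in \eqref{eq:det}.

The operator $W_l$ is the same for $j=0$ and $j=1$. The operators $W_0$ and $W_1$ are conjugate under $T(L/M)$, which commutes with $P$. So $D_0$ and $D_1$ agree up to this error, and comparison with \eqref{eq:det} proves (I).
\end{proof}

\begin{proof}[Proof of (II)]
We may assume that $M$ is large and $E\ge1/M$. Put $t=5E^{-1}\log M$, $s^+(u)=a_\up(u)^\dagger a_\dn(u)$ and $s^-(u)=s^+(u)^\dagger$. Consider
\[
G(u,v)=\frac1p\tr P\big(s^+(u)e^{-tH}s^-(v)-s^-(v)e^{-tH}s^+(u)\big).
\]
The integrals of $s^\pm$ over $\TT$ are the total spin operators $S^\pm$, which commute with $H$. Hence
\[
\iint G\,du\,dv=\frac1p\tr P[S^+,S^-]=N_\up-N_\dn,
\]
and there are points with $|G(u_0,v_0)|\ge M^{-2}$.

We next show that $G$ is short-ranged. Insert \eqref{eq:heat} for both factors $e^{-tH}$. The identity terms combine to the commutator $[s^+(u),s^-(v)]$, which has Gaussian decay in $r=d(u,v)$. For the other terms we use
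\[
\|Q_\alpha(w)s^\pm(v)P\|=\|[Q_\alpha(w),s^\pm(v)]P\|\le Ce^{-c\,d(w,v)^2},
\]
and apply \eqref{eq:key} to the discs of radius $r/3$ around $u$ and $v$. This gives
\[
|G(u,v)|\le CM^C\exp\big(-c\min\{r,r^2/t\}\big).
\]
So $|G(u,v)|\le M^{-4}$ for $r\ge r_0:=CE^{-1/2}\log M$. In particular, $d(u_0,v_0)<r_0$.

Choose points $\xi_1,\dots,\xi_\ell\in\Lambda/M$ at mutual distance at least $2r_0$ on $\TT$, with $cM/r_0^2\le\ell\le M$. Form the matrix with entries $G(u_0+\xi_i,v_0+\xi_j)$. By translation invariance its diagonal entries all equal $G(u_0,v_0)$. Its other entries have modulus at most $M^{-4}$.

Now replace $e^{-tH}$ by its spectral part on $[0,E]$. Each entry changes by at most $Ce^{-tE}\le M^{-4}$. The new matrix is still diagonally dominant, so it has rank $\ell$. It is also the difference of two matrices of rank at most $p\,\nu$, where $\nu$ is the number of eigenvalues in $[0,E]$. Hence $2p\,\nu\ge\ell$.
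\end{proof}

Two comments on Theorem~\ref{thm:gen}:
\begin{enumerate}[label=(\roman*)]
\item When $N_\up$ is the total particle number, $pN_\up/M$ is an integer simply because of the algebra of the $T(\xi)$. Part (I) has content for two components, where translating only one of them is not a symmetry.
\item Part (II) needs no macroscopic magnetization. A total spin $\frac12$ is enough.
\end{enumerate}

\section{The Haldane--Rezayi and Haffnian systems}\label{sec:models}

From now on $q\ge2$ is fixed and $M=qN$, where $N\ge3$ is the particle number. This is the maximal filling of both models on the torus. They are given by \eqref{eq:H} with the following channels and arbitrary positive coupling constants.
\begin{itemize}
\item \textbf{Haldane--Rezayi.} The particles are spin-$\frac12$ fermions and $q$ is even. The channels are $(z_1-z_2)^\ell$ with $0\le\ell\le q-1$ and $\ell\ne q-2$, times the singlet for even $\ell$ and the three triplet states for odd $\ell$. The couplings depend only on $\ell$. For $q=2$ this is the hollow-core Hamiltonian of \cite{HR}.
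\item \textbf{Haffnian.} The particles are spinless bosons for even $q$ and spinless fermions for odd $q$. The channels form a basis of the two-body channels of degree less than $q-2$ and the three-body channels of degree less than $3q-2$. For $q=2$ only the three-body degrees $0,2,3$ occur, and for $q=3$ only the three-body degrees $3,5,6$.
\end{itemize}

\subsection{Zero modes}
The Weierstrass function of the square lattice $\Lambda$ satisfies $\sigma(z+\omega)=\varepsilon(\omega)e^{\bar\omega(z+\omega/2)/M}\sigma(z)$. Put
\[
J=\prod_{i<j}\sigma(z_i-z_j),\qquad Z=\sum_iz_i,\qquad e_\omega(Z)=\varepsilon(\omega)^qe^{\bar\omega(Z+\omega/2)/N}.
\]
A function $\Psi$ obeys the boundary conditions if and only if $\Psi/J^q$ is multiplied by $e_\omega(Z)$ when any one coordinate is shifted by $\omega\in\Lambda$.

For $\Lambda'=\Lambda$ or $2\Lambda$, let $\mathcal T(\Lambda')$ be the space of entire functions with $\Theta(Z+\omega)=e_\omega(Z)\Theta(Z)$ for $\omega\in\Lambda'$. These spaces of theta functions have dimensions $q$ and $4q$. The Laughlin states are the functions $\Theta(Z)J^q$ with $\Theta\in\mathcal T(\Lambda)$.

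The zero modes of both models are known \cite{KW,RR,RG,HRBA}. Since we rely on the exact count, we derive what is needed.

\begin{lemma}\label{lem:zero}
\begin{enumerate}[label=(\alph*)]
\item In both models, every zero mode is fixed by $T(2\omega/N)$ for all $\omega\in\Lambda$.
\item The Haldane--Rezayi zero modes have $|N_\up-N_\dn|\le1$. For even $N$ they span a space of dimension $5q$. For odd $N$, each of the two sectors contains a space of dimension $q$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\Psi\neq0$ be a zero mode. In the Haldane--Rezayi case, fix $N_\up$ and represent $\Psi$ by one spin component. The two-body channels force $\Psi=J^{q-2}f$ with $f$ entire. We claim that
\begin{equation}\label{eq:local}
(\partial_i-\partial_j)f\big|_{z_i=z_j}=0,\qquad (x-y)^4\ \text{divides}\ f(x,x,y,\dots).
\end{equation}
For the Haffnian, $f$ is symmetric and vanishes to order $(3q-2)-3(q-2)=4$ when three particles meet. This gives both statements.

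For the Haldane--Rezayi model, the first statement is the condition from the channel $\ell=q-1$. In the second, we may assume that particles $1$ and $2$ have opposite spins, and that particle $3$ has the spin of particle $1$. Antisymmetry and the first statement give $f=(z_1-z_3)^3h$. The first statement for the pair $1,2$ then reads
\[
3h+(x-y)(\partial_1-\partial_2)h=0\qquad\text{at }(z_1,z_2,z_3)=(x,x,y).
\]
So $h(x,x,y,\dots)$ is divisible by $x-y$, which proves \eqref{eq:local}.

Now fuse pairs of particles at points $x_1,\dots,x_j$, taking $j$ as large as possible without making $f$ vanish identically. Call the remaining coordinates $y_1,\dots,y_l$. By \eqref{eq:local}, the fused function vanishes to order $4$ at $x_a=y_b$. It vanishes to order $8$ at $x_a=x_b$, as one sees by applying \eqref{eq:local} to both members of pair $b$ before fusing them. It vanishes at $y_a=y_b$ by maximality, and then to order $2$ by \eqref{eq:local}. The same holds modulo $\Lambda$.

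These are exactly the zeros of $J^2$ once the factors belonging to the fused pairs are removed. Dividing by that product gives an entire function $\Theta\ne0$. It is multiplied by $e_\omega(Z)$ when some $y_a$ is shifted by $\omega$, and by $e_{2\omega}(Z)$ when some $x_a$ is shifted by $\omega$. So $\Theta$ is doubly periodic on each complex line along which two of the variables move and $Z=2\sum x_a+\sum y_b$ stays fixed. By Liouville's theorem it depends only on $Z$. Therefore
\begin{equation}\label{eq:theta}
\Theta\in\mathcal T(\Lambda)\ \text{ if }l\ge1,\qquad\Theta\in\mathcal T(2\Lambda)\ \text{ if }l=0 .
\end{equation}

Applying $T(2\omega/N)$ to $\Psi$ replaces $\Theta(Z)$ by $e^{2\bar\omega(Z-\omega)/N}\Theta(Z-2\omega)$, which equals $\Theta(Z)$. So the only eigenvalue of this unitary on $\ker H$ is $1$. This proves (a).

For (b), note that $\Theta$ is antisymmetric in unfused particles of equal spin, yet depends only on $Z$. Hence at most one particle of each spin is unfused, and $|N_\up-N_\dn|\le1$. For even $N$ we have $l\in\{0,2\}$, and for odd $N$ we have $l=1$. Filtering the kernel by $j$ and using \eqref{eq:theta} bounds the dimensions by $4q+q$ and $q$.

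It remains to construct that many zero modes. For each of the four characters $\lambda:\Lambda\to\{\pm1\}$ there is an even meromorphic function $g_\lambda$, with poles only on $\Lambda$, such that $g_\lambda(z+\omega)=\lambda(\omega)g_\lambda(z)$ and $g_\lambda(z)=z^{-2}+O(1)$. One takes $\wp$ and the three functions $-\frac{d}{dz}\sqrt{\wp-e}$, where $e$ is the value of $\wp$ at a half-period. The space $\mathcal T(2\Lambda)$ is the direct sum over $\lambda$ of the spaces with multipliers $\lambda(\omega)e_\omega(Z)$.

Let $N$ be even, let $z_a$ and $w_b$ be the up and down coordinates, and let $\Theta$ lie in the summand of $\lambda$. Then
\[
\Psi=J^q\,\Theta(Z)\det\big[g_\lambda(z_a-w_b)\big]
\]
is a zero mode. Indeed, for every pair of particles the relative degrees below $q$ are absent, except possibly $q-2$. Fusing all pairs returns $\Theta$, so we obtain $4q$ independent states.

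Replacing $\wp$ by $\wp+1$ and subtracting gives further zero modes. These vanish when all pairs are fused, and return $\Theta\in\mathcal T(\Lambda)$ when all but one are fused. This yields $q$ more states. For odd $N$, complete the rectangular matrix $[\wp(z_a-w_b)]$ to a square one by a row or column of ones, and take $\Theta\in\mathcal T(\Lambda)$.
\end{proof}

\subsection{Closing of the neutral gap}
Let $\gap_N$ be the smallest nonzero eigenvalue of $H$ with $N$ particles and $M=qN$. Let $\mathcal N_N(E)$ be the number of eigenvalues in $(0,E]$. We say that a state has momentum $m=(m_1,m_2)\in\mathbb Z^2$ if it is an eigenvector of $T(2L/N)$ and $T(2iL/N)$ with eigenvalues $e^{4\pi im_2/N}$ and $e^{-4\pi im_1/N}$.

\begin{theorem}[Closing of the neutral gap]\label{thm:main}
The following holds for all sufficiently large $N$.
\begin{enumerate}
\item[(A)] For the Haldane--Rezayi Hamiltonian,
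\[
\gap_N\le C\,\frac{(\log N)^2}{N}.
\]
If $N$ is odd, then also $\mathcal N_N(E)\ge cNE/(\log N)^2$ for $C(\log N)^2/N\le E\le1$.
\item[(B)] The Haffnian Hamiltonian has an eigenvalue in $(0,C|m|^2/N]$ at every momentum $m$ with $0<|m|\le c\sqrt N$. In particular,
\[
\gap_N\le\frac CN,\qquad\mathcal N_N(E)\ge cNE\quad\text{for }C/N\le E\le1 .
\]
\end{enumerate}
\end{theorem}

\begin{proof}
(A) Take the sector $N_\up=\lceil N/2\rceil$. By Lemma~\ref{lem:zero}(b),
\[
\frac{pN_\up}{M}=\frac52\quad(N\text{ even}),\qquad\frac{pN_\up}{M}=\frac12+\frac1{2N}\quad(N\text{ odd}).
\]
Both numbers are at distance at least $1/3$ from $\mathbb Z$, and $p\le5q$. Theorem~\ref{thm:gen}(I) with $\gamma=\min\{1,\gap_N\}$ therefore forces $\sqrt{M\gamma}\le C\log M$. For odd $N$, Theorem~\ref{thm:gen}(II) applies with $p=q$, and only $2q$ of the eigenvalues it counts are zero.

(B) Let $\eta=(m_1+im_2)L/M$, so that $|\eta|^2=\pi|m|^2/M$. The Laughlin states are zero modes. By Lemma~\ref{lem:zero}(a) and \eqref{eq:t}, the vector $\varphi_\eta$ of Lemma~\ref{lem:sma} below has momentum $m$. For $|m|<N/4$ the momentum sectors are mutually orthogonal and invariant under $H$, and only $m=0$ contains zero modes. The variational principle and Lemma~\ref{lem:sma} give an eigenvalue in $(0,C|\eta|^2]$ in each sector with $0<|\eta|\le c$. Counting lattice points $m$ gives the bound on $\mathcal N_N$.
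\end{proof}

We add a few remarks before proving the remaining lemma.
\begin{enumerate}[label=(\roman*)]
\item The exponent in $1/N$ is the one predicted by a quadratic dispersion. The theorem also shows that no induction on the particle number, such as that of \cite{LNWY}, can give a uniform gap in these models.
\item The bounds on $\mathcal N_N$ show that the effect is not a small splitting among finitely many ground states. For the Haldane--Rezayi model with even $N$ we obtain only the bound on the gap.
\item The gap bound in (A) uses only the dimension of the kernel. It therefore holds for every pseudopotential Hamiltonian \eqref{eq:H} with the same zero modes.
\item Add to the Haffnian Hamiltonian $\lambda$ times the two-body pseudopotential of degree $q-2$. For $\lambda>0$ the zero modes are exactly the Laughlin states. By \eqref{eq:norm} below, the gap is at most $C(\lambda+1/N)$. So it closes at least linearly as the Haffnian point is approached from the Laughlin side.
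\end{enumerate}

\begin{lemma}\label{lem:sma}
Let $H$ be the Haffnian Hamiltonian and let $N$ be large. There is a normalized Laughlin state $\Psi$ such that, for $\eta\in\Lambda/M$ with $|\eta|\le c$, the vector $\varphi_\eta=\sum_jt_\eta^{(j)}\Psi$ satisfies
\[
\langle\varphi_\eta,H\varphi_\eta\rangle\le CN|\eta|^6,\qquad\|\varphi_\eta\|^2\ge cN|\eta|^4 .
\]
Here $t^{(j)}_\eta$ acts on the $j$th particle.
\end{lemma}

\begin{proof}
Let $\mathcal Z$ be the subspace of Fock space consisting of the states divisible by $\prod_{i<j}\sigma(z_i-z_j)^q$. It is invariant under the annihilation operators. For $\varphi\in\mathcal Z$ we have $a(u)^2\varphi=0$, so the mode at $u$ is at most singly occupied. Hence, for bosons as well as fermions,
\begin{equation}\label{eq:Zbound}
\|a(u)\varphi\|\le C\|\varphi\|,\qquad\|Q_h(u)\varphi\|\le C\|h\|_1\|\varphi\|\qquad(\varphi\in\mathcal Z).
\end{equation}
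A Laughlin state $\Psi$ vanishes to order $q\binom\kappa2$ when $\kappa$ particles meet. So $Q_h(u)\Psi=0$ for every $\kappa$-particle polynomial $h$ of smaller degree.

\emph{Step 1: the energy.} Let $\chi$ be a channel of degree less than $q\binom\kappa2$. By \eqref{eq:t}, there is a phase $e^{i\theta(u)}$ with
\begin{equation}\label{eq:wave}
Q_\chi(u)\varphi_\eta=e^{i\theta(u)}Q_{\chi_\eta}(u)\Psi,\qquad\chi_\eta=\sum_{j=1}^\kappa e^{-\bar\eta z_j-|\eta|^2/2}\chi(\dots,z_j+\eta,\dots).
\end{equation}
Expand $\chi_\eta$ to second order in $(\eta,\bar\eta)$. The Taylor polynomial has degree at most $\deg\chi+2$ in the $z_j$. The remainder has $\|\cdot\|_1$-norm $O(|\eta|^3)$.

Every Haffnian channel has degree at most $q\binom\kappa2-3$, so only the remainder contributes to \eqref{eq:wave}. By \eqref{eq:Zbound}, $\|Q_\alpha(u)\varphi_\eta\|\le C|\eta|^3$. Integration over $u$ gives the first bound.

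\emph{Step 2: close pairs in the Laughlin state.} Let $Q_-$ and $Q_+$ belong to the channels $\chi_-=(z_1-z_2)^{q-2}$ and $\chi_+=(z_1-z_2)^q$. We show that $\Psi$ can be chosen so that
\begin{equation}\label{eq:pairs}
\int_\TT\|Q_+(u)\Psi\|^2\,du\ge cN .
\end{equation}
Take $\Theta_1=L^{-q}\sigma(Z)^q$ and $\Theta_2=L^{-q}\prod_{k=1}^q\sigma(Z-Lb_k)$, with fixed $b_k\notin\mathbb Z+i\mathbb Z$ that sum to zero. Both lie in $\mathcal T(\Lambda)$, and they have no common zero. So $(|\Theta_1|^2+|\Theta_2|^2)e^{-|Z|^2/N}$ is a fixed positive, continuous, periodic function of $Z/L$.

Put $\Psi_r=\Theta_rJ^q$ and $w(z)=|\sigma(z)|^{2q}e^{-|z|^2/N}$, which is $\Lambda$-periodic. Since $N\sum_i|z_i|^2=|Z|^2+\sum_{i<j}|z_i-z_j|^2$, we have, with constants independent of $N$,
\[
\sum_{r=1,2}|\Psi_r|^2e^{-\sum_i|z_i|^2}\asymp\prod_{i<j}w(z_i-z_j).
\]
Write $Y(u)=\prod_{j\ge3}w(u-z_j)$ and $d\mu=\prod_{3\le i<j}w(z_i-z_j)\,dz_3\cdots dz_N$. The operator $Q_+(u)$ extracts the coefficient of $(z_1-z_2)^q$ at $z_1=z_2=u$, and $\sigma'(0)=1$. Hence
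\[
\sum_r\int\|Q_+(u)\Psi_r\|^2du\asymp N^2\iint Y(u)^2\,du\,d\mu .
\]

Divide $\TT$ into at most $N/2$ squares of diameter at most $R$, where $R$ depends only on $q$. In every configuration, at least $N/2$ pairs of particles share a square. For such a pair $w(z_1-z_2)\le C$. Using $2Y(z_1)Y(z_2)\le Y(z_1)^2+Y(z_2)^2$, we obtain
\[
N\sum_r\|\Psi_r\|^2\le CN^2\!\int\!\!\iint_{d(z_1,z_2)\le R}\!Y(z_1)Y(z_2)\,dz_1dz_2\,d\mu\le CN^2\iint Y(u)^2\,du\,d\mu .
\]
So \eqref{eq:pairs} holds for one of the two states $\Psi_r/\|\Psi_r\|$, which we take as $\Psi$.

\emph{Step 3: the norm.} Apply \eqref{eq:wave} to $\chi_-$ and put $\psi(u)=Q_-(u)\varphi_\eta$. In the second-order Taylor polynomial, the only term of degree at least $q$ is
\[
\tfrac12\bar\eta^2(z_1^2+z_2^2)\chi_-=\tfrac14\bar\eta^2\big((z_1+z_2)^2\chi_-+\chi_+\big).
\]
The first summand has relative degree $q-2$ and does not contribute. Thus $\psi(u)=\frac14e^{i\theta(u)}\eta^2Q_+(u)\Psi+O(|\eta|^3)$. For small $|\eta|$, the bound \eqref{eq:pairs} gives
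\begin{equation}\label{eq:psi}
\|\psi\|^2:=\int_\TT\|\psi(u)\|^2du\ge cN|\eta|^4 .
\end{equation}

Let $\Phi=\int Q_-(u)^\dagger\psi(u)\,du$, so that $\|\psi\|^2=\langle\varphi_\eta,\Phi\rangle$. By \eqref{eq:wave}, each $\psi(v)$ lies in $\mathcal Z$, and hence $Q_-(u)\psi(v)=0$. Therefore
\[
\|\Phi\|^2=\iint\big\langle\psi(u),[Q_-(u),Q_-(v)^\dagger]\psi(v)\big\rangle\,du\,dv .
\]
As in \eqref{eq:Kdecay}, every normal-ordered term of the commutator contains a contraction. By \eqref{eq:Zbound}, the integrand is at most $Ce^{-c\,d(u,v)^2}\|\psi(u)\|\|\psi(v)\|$ in modulus. The Schur test gives $\|\Phi\|\le C\|\psi\|$, and consequently
\begin{equation}\label{eq:norm}
\|\psi\|\le C\|\varphi_\eta\| .
\end{equation}
Together with \eqref{eq:psi}, this proves the second bound.
\end{proof}

Several questions remain open. All our estimates are upper bounds on energies, and we do not prove that the dispersion is exactly quadratic. The Haffnian excitations are built on the Laughlin member of the degenerate ground space. Both proofs use the torus degeneracy, so they do not apply to the unique ground states on the sphere. Finally, we do not decide whether the charge gap stays open. If it does, these models would display the separation of charge and neutral gaps that is associated with nematic Hall phases \cite{LNWY,Yang}.

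\end{document}
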